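\documentclass[aps,12pt]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\parskip=\medskipamount
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\eps{\varepsilon}
\def\Var{\mathop{\rm Var}\nolimits}

\begin{document}

\title{On relaxation in the ultrametric space of the Dedekind function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nechaev and Vasilyev replaced the regular tree of ultrametric diffusion by the barriers of the Dedekind $\eta$--function, and observed numerically that the relaxation resembles that of Ogielski and Stein. We solve their continuous model, in which the rate of a jump is the power $q^\sigma$ of the smallest denominator crossed. Both Ogielski--Stein laws are proved in the whole low--temperature phase $\sigma>2$. The return probability has no log--periodic modulation. Its expansion contains instead a cascade of powers $t^{-(1+\nu^k)/(\sigma-2)}$, where $\nu=1/(\sigma-1)$ and $k=0,1,\dots$, with explicit amplitudes built from the ratios $\zeta(\nu^k)/\zeta(1+\nu^k)$. For $\sigma\ge3$ every term of this infinite cascade is established.
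\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Between two irrational points $x,x'$ of the unit interval there is exactly one fraction with the smallest denominator. If that denominator is $q(x,x')$, then $q(x,x'')\ge\min\{q(x,x'),q(x',x'')\}$, so $1/q$ is an ultrametric. Nechaev and Vasilyev \cite{nv} found that this ultrametric governs the barriers of the Dedekind $\eta$--function near the real axis. They proposed the resulting ``modular'' scheme (MRSB) as a continuous substitute for the replica symmetry breaking (RSB) scheme of a regular tree.

Diffusion at the boundary of a regular tree is well understood \cite{os,pmd,abk}. When the barriers grow linearly with the generation and the temperature is low, the return probability decays as a power of time and the mean barrier crossed grows logarithmically. The power law is modulated by a periodic function of $\ln t$, and a homogeneous ultrametric space never gives a pure power \cite{bcw}. The main dynamical result of \cite{nv} is that the MRSB and RSB walks behave alike. It rests on numerical solutions for ten generations, and the MRSB master equation was left without an analytic treatment.

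Several tools have appeared since, or were available in part. The generator of the walk on an arbitrary tree can be diagonalized \cite{bh,kk,bgpw}. This expresses each eigenvalue as a sum over the ancestors of a vertex, but does not say how the eigenvalues are distributed. For the modular tree that is a question about Euclid's algorithm. The closest work on it is that of Bettin and Drappeau \cite{bd}, who find the limiting distribution of sums of this kind (quantum modular forms of non--zero weight). The leading term below is of the type their method suggests, while the lower terms are invisible in a limiting distribution. Limit laws for smallest denominators are given in \cite{marklof}, and the leading pole of a different series over Farey intervals is found in \cite{kls}. That a single large partial quotient produces a factor $\zeta(s-1)/\zeta(s)$ is known from \cite{mz}. A value of $\zeta$ in the critical strip also appears in the second spectral term of a fractal string \cite{lp}.

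To our knowledge, no asymptotic law has been proved for the MRSB walk. In this paper we:
\begin{itemize}
\item[---] prove both Ogielski--Stein laws for it, with the exact exponent and, for the return probability, the exact amplitude;
\item[---] derive a closed renormalization equation for the return probability and solve it. This gives a cascade of corrections with no counterpart on the regular tree.
\end{itemize}

Section \ref{s:2} defines the model, states the results and proves them. Section \ref{s:3} compares the two schemes and lists what remains open.

\section{Ultrametric diffusion on the Farey tree}
\label{s:2}

\subsection{Organization of the barriers}

Split $(0,1)$ at the mediant of its endpoints, and repeat this in each part. The resulting Farey intervals $I$ form a binary tree, whose root has generation $g=1$. Let $m_I\le M_I$ be the denominators of the endpoints of $I$. We use the following classical facts.
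\begin{itemize}
\item The length of $I$ is $|I|=1/(m_IM_I)$, and its mediant has the denominator $q_I=m_I+M_I$. Each fraction in $(0,1)$ is the mediant of exactly one interval.
\item The children of an interval with the pair $(m,M)$ have the pairs $(m,M+m)$ and $(M,M+m)$. Each coprime pair $m<M$ occurs exactly twice, and $(1,1)$ occurs once.
\item One has $q(x,x')=q_I$, where $I$ is the smallest interval containing $x$ and $x'$.
\end{itemize}

The potential of \cite{nv} is $-\ln(|\eta(x+iy)|\,y^{1/4})$, up to an additive constant. By modular invariance its value at $x=p/q$ is $\pi/(12q^2y)+O(|\ln y|)$ as $y\to0$. The barriers of \cite{nv} are logarithms of these values, rescaled so as to decrease on average by $1/L$ per generation. In the limit $y\to0$, which is their continuous MRSB model, the barrier and its Boltzmann weight are
\be
U=1-\frac{2}{cL}\ln\frac q2,\qquad e^{-\beta U}=e^{-\beta}\left(\frac q2\right)^{\sigma},\qquad \sigma=\frac{2b}{c},\quad b=\frac\beta L .
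\label{U}
\ee
(The last master equation of \cite{nv} is printed with the opposite sign of the exponent. The sign in (\ref{U}) is the one that follows from their $U$.)

The constant $c$ is the exponential decay rate in $g$ of the mean $\langle q^{-2}\rangle_g$ over the $2^{g-1}$ barriers of generation $g$. It was fitted in \cite{nv} as $c\approx0.75$, but it can be found exactly. Generation $g$ contains the fraction $1/(g+1)$, one has $q_I^{-2}\le|I|/4$, and the lengths in one generation add up to 1. Hence
\be
2^{1-g}(g+1)^{-2}\le\langle q^{-2}\rangle_g\le2^{-1-g},\qquad\mbox{so that}\quad c=\ln2 .
\label{c}
\ee
Our theorems involve only $\sigma$, so they hold for any choice of $c$.

\subsection{Description of the model and its spectrum}

We take time continuous, absorb the constant $e^{-\beta}2^{-\sigma}$ into its unit, and fix the probability of staying in place by conservation. The master equation is then $\partial_tu=-Au$, with
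\be
(Au)(x)=\int_0^1q(x,x')^\sigma\,[u(x)-u(x')]\,dx' .
\label{A}
\ee
We diagonalize $A$ by the standard argument \cite{kk,bgpw}. Let $\hat J$ be the parent of $J$, with $q_{\hat J}=0$ when $J$ is the root. Then $q(x,x')^\sigma=\sum_{J\ni x,x'}(q_J^\sigma-q_{\hat J}^\sigma)$, and therefore
$$
(Au)(x)=\sum_{J\ni x}(q_J^\sigma-q_{\hat J}^\sigma)\,|J|\,[u(x)-\langle u\rangle_J],
$$
where $\langle u\rangle_J$ is the average over $J$. Let $\psi_I$ be supported on $I$, constant on each child of $I$, and of zero mean. For $u=\psi_I$ only the terms $J\supseteq I$ contribute, and $A\psi_I=\lambda_I\psi_I$. Since $q_{\hat J}=M_J$ except at the root, we get
\be
\lambda_I=1+\sum_{J\supseteq I}h(m_J,M_J),\qquad
h(m,M)=\frac{(M+m)^\sigma-M^\sigma}{mM}=\frac\sigma M\int_0^1(M+sm)^{\sigma-1}ds .
\label{lam}
\ee
The $\psi_I$ and the constant function form an orthogonal basis of $L^2(0,1)$, so (\ref{lam}) and $0$ are all the eigenvalues. Put $\alpha=\sigma-2$. The function $h$ is homogeneous of degree $\alpha$, and for $\sigma>2$
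\be
h(m,M)\ge\sigma M^\alpha,\qquad \lambda_I\ge q_I^\sigma|I|\ge4q_I^\alpha .
\label{low}
\ee

The finite models, with rate $l_k\,q^\sigma$ for a jump into an interval of length $l_k$ (model II of \cite{nv}), are restrictions of $A$ to step functions. If one keeps the barriers with $g\le L$, or those with $q\le Q$, one keeps exactly the corresponding eigenvalues. The mean return probability $P_0$ of a model with $n$ states is $1/n$ times the trace of its propagator. It is thus governed by
\be
\Theta(t)={\rm Tr}\,e^{-tA}=1+\sum_Ie^{-t\lambda_I}.
\ee
The unit of time here is set by the highest barrier. The long--time regime of Ogielski and Stein, in which many low barriers have been crossed but not the highest ones, corresponds to small $t$.

\subsection{Asymptotics of the return probability}

Let $\sigma>2$ and set
\be
\nu=\frac1{\sigma-1},\qquad\kappa=1+\nu,\qquad\omega=\max\{1,\,2-\alpha\}.
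\ee
For real $0<m\le M$ define the homogeneous function
\be
H(m,M)=\sum_{0\le j<\lfloor M/m\rfloor}h(m,M-jm).
\ee
For irrational $x\in(0,1)$ let $x_0=x$ and $x_{i+1}=\{1/x_i\}$, and put
\be
F(x)=\sum_{i\ge0}(x_0x_1\cdots x_{i-1})^\alpha\,H(x_i,1).
\ee
The main result is the following.

\noindent{\bf Theorem 1.} {\it For every $\sigma>2$, every $\eps>0$ and all $0<t\le1$,
\be
\Theta(t)=\sum_{k=0}^\infty C_k\,t^{-(1+\nu^k)/\alpha}+O\big(t^{-\omega/\alpha-\eps}\big),
\label{main}
\ee
where
\be
C_0=\frac6{\pi^2}\,\Gamma\Big(1+\frac2\alpha\Big)\int_0^1F(x)^{-2/\alpha}dx,\qquad C_k=\chi(\nu^k)\,C_{k-1},
\label{Ck}
\ee
\be
\chi(s)=-2\nu\,\kappa^{s}\,\Gamma(1-s)\,\frac{\zeta(s)}{s\,\zeta(1+s)} .
\label{chi}
\ee
All $C_k$ are positive, and $C_k/\nu^k$ tends to a positive limit.}

The terms $k=0$ and $k=1$ exceed the remainder for every $\sigma>2$, because $\omega<1+\nu$. For $\sigma\ge3$ one has $\omega=1$, and every term exceeds it once $\eps$ is small enough. For example, at $\sigma=3$ the powers are $t^{-2},t^{-3/2},t^{-5/4},t^{-9/8},\dots$, and the remainder is $O(t^{-1-\eps})$.

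The proof occupies the next three subsections. We write $\Theta$ as a sum over coprime pairs and compare this sum with an integral. The difference comes from long runs of the tree towards a fraction with a small denominator. The subtrees hanging from such a run are almost rescaled copies of the whole tree, and this closes an equation for $\Theta$.

Below $R=t^{-1/\alpha}\ge1$. The sign $\lesssim$ means an inequality up to a constant depending on $\sigma$ and $\eps$, and the arbitrarily small $\eps>0$ may change from line to line. For $\rho>0$ we write
$$
\theta=\rho^{-\alpha},\qquad W=W(\rho)=e^{-\delta\theta},
$$
where the constant $\delta>0$ may decrease from line to line. Thus $W$ absorbs any power of $\rho$ in the range $\rho\le1$.

\subsection{Summation over continued fractions}

Take a word ${\bf a}=(a_1,\dots,a_n)$ of positive integers, $n\ge1$, and $x\in[0,1]$. Define $M_{-1}=x$, $M_0=1$, $M_i=a_iM_{i-1}+M_{i-2}$, and
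\be
H_i=\sum_{j=1}^{a_i}h(M_{i-1},\,jM_{i-1}+M_{i-2}),\qquad S_{\bf a}(x)=\sum_{i=1}^nH_i,\qquad
\Phi(\rho,x)=\sum_{\bf a}e^{-\theta S_{\bf a}(x)} .
\ee
At $x=0$ the words label the Farey intervals. The root is the word $(1)$, the children of $(\dots,a_n)$ are $(\dots,a_n+1)$ and $(\dots,a_n,1)$, and $(m_I,M_I)=(M_{n-1},M_n)$. By (\ref{lam}), $\lambda_I=1+S_{\bf a}(0)$. With $\Phi_0(R)=\Phi(R,0)$ this gives
\be
\Theta(t)=1+e^{-t}\,\Phi_0(R).
\label{ThPhi}
\ee

We first show that for all $\rho>0$ and $x\in[0,1]$
\be
\big|(\rho\partial_\rho)^i\,\partial_x^j\,\Phi(\rho,x)\big|\lesssim\rho^2W,\qquad i,j\in\{0,1\}.
\label{apr}
\ee
Each argument $v$ of $h$ in $S_{\bf a}$ is an affine function of $x$ with $0\le\partial_xv\le v$. This holds for $1$ and for $j+x$, and it is preserved by positive linear combinations. The integral in (\ref{lam}) then gives $|\partial_xS_{\bf a}|\le\sigma S_{\bf a}$. So each of the derivatives of $e^{-\theta S_{\bf a}}$ in question is $\lesssim e^{-\theta S_{\bf a}/2}$. By (\ref{low}) this is at most $e^{-\theta M^\alpha}$, where $M$ is the value of $M_n$ at $x=0$. At most $2M$ words share this value, and $\sum_MMe^{-\theta M^\alpha}\lesssim\rho^2W$. This proves (\ref{apr}).

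Next we use the telescoping identity
$$
e^{-tS_{\bf a}}=e^{-tH_n}-\sum_{i=1}^{n-1}\big(1-e^{-tH_i}\big)\,e^{-t(H_{i+1}+\dots+H_n)}
$$
at $x=0$. The sum on the right lies between $0$ and $e^{-tH_n}$, so both parts can be summed over all words. With $(a_1,\dots,a_i)$ fixed, homogeneity shows that the last exponential sums to $\Phi(R/M_i,M_{i-1}/M_i)$. Hence, exactly,
\be
\Phi_0(R)=\sum_{\bf a}\Big[e^{-tH_n}-\big(1-e^{-tH_n}\big)\,\Phi\Big(\frac R{M_n},\frac{M_{n-1}}{M_n}\Big)\Big].
\label{tele}
\ee

Here $H_n=H(M_{n-1},M_n)$, except for the words $(1,a)$, for which $H_n$ is smaller by $h(1,1)$. By (\ref{low}) and (\ref{apr}), ignoring this exception changes (\ref{tele}) by
$$
\lesssim t\sum_{M\ge1}\big(e^{-tM^\alpha}+R^2/M^2\big)\lesssim R^{2-\alpha}.
$$
Counting the root twice changes it by $\lesssim1+R^{2-\alpha}$. Writing $\sum'$ for a sum over coprime integers $1\le m\le M$, we obtain
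\be
\Phi_0(R)=2\,{\sum}'\,w\Big(\frac RM,\frac mM\Big)+O(R^\omega),\qquad
w(\rho,x)=E_1-(1-E_1)\,\Phi(\rho,x),
\label{lat}
\ee
where $E_1=e^{-\theta H(x,1)}$.

\subsection{The lattice sum and its continuous analog}

\subsubsection{The cost of a long run}

For $u\ge1$ write $H(1/u,1)=\kappa u+r(u)$. We claim that
\be
H(1/u,1)\gtrsim u,\qquad|r(u)|\lesssim1,\qquad\Var_{[1,M]}r\lesssim M^{\omega-1+\eps},
\label{r}
\ee
where $\Var$ is the total variation. We have $H(1/u,1)=u^{-\alpha}\sum_{j<\lfloor u\rfloor}h(1,u-j)$, and for $v\ge1$
$$
h(1,v)=\sigma v^\alpha+O(v^{\alpha-1}),\qquad\partial_vh(1,v)=\sigma\alpha v^{\alpha-1}+O(v^{\alpha-2}).
$$
The first claim follows from (\ref{low}). Comparing sums with integrals, and using $\kappa=\sigma/(\alpha+1)$, we find $u^\alpha r=O(u^\alpha)$. Between integers the same comparison gives $(u^\alpha r)'=O\big((1+u^{\alpha-1})\ln2u\big)$, so that $|r'|\lesssim(u^{-\alpha}+u^{-1})\ln2u$. At an integer $u$ the function $r$ jumps by $u^{-\alpha}h(1,1)$. Integrating $|r'|$ and adding the jumps proves (\ref{r}).

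With $u=1/x$, put $E_s=\exp[-\theta(\kappa u+s\,r(u))]$ for $0\le s\le1$. This agrees with $E_1$ above. We split $w=w_{\rm reg}-w_{\rm sing}$, where
\be
\begin{array}{l}
w_{\rm sing}=(1-E_0)\,\Phi_0(\rho),\\[4pt]
w_{\rm reg}=E_1-(1-E_0)\,[\Phi(\rho,x)-\Phi(\rho,0)]+(E_1-E_0)\,\Phi(\rho,x).
\end{array}
\ee

\subsubsection{The regular part}

The function $w_{\rm reg}$ satisfies
\be
|w_{\rm reg}|+|\rho\partial_\rho w_{\rm reg}|\lesssim(1+\rho^{2-\alpha})W,\qquad
\Var_{x\in[1/M,1]}w_{\rm reg}\lesssim\big(1+\rho^{2-\alpha}M^{\omega-1+\eps}\big)W .
\label{reg}
\ee
For the first bound, note that $E_1\le W$, $1-E_0\lesssim\theta/x$, $|\Phi(\rho,x)-\Phi(\rho,0)|\lesssim x\rho^2W$ and $|E_1-E_0|\lesssim\theta$. The $\rho\partial_\rho$--derivatives of these four quantities obey the same bounds. For the last of them this uses that $ze^{-z}$ is Lipschitz on $z\ge0$.

For the second bound put $V=M^{\omega-1+\eps}$. By (\ref{r}), $E_s\le e^{-\delta\theta u}$. Differentiating in $u$ and adding the jumps gives $\Var E_s\lesssim(1+\theta V)W$, which settles the first term of $w_{\rm reg}$. Since $E_1-E_0=-\theta r\int_0^1E_s\,ds$, we also get $\Var(E_1-E_0)\lesssim\theta VW$. With (\ref{apr}) this settles the third term. The $x$--derivative of the second term is $\lesssim\theta\rho^2W/x$, so its variation is $\lesssim\rho^{2-\alpha}W\ln M$. This proves (\ref{reg}).

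Now fix $M$ and remove the condition of coprimality by M\"obius inversion. Each divisor $d$ of $M$ gives a Riemann sum with the step $d/M$. We estimate its first cell by the supremum and the others by the variation. As $M$ has $O(M^\eps)$ divisors,
$$
\sum_{m\le M,\ (m,M)=1}w_{\rm reg}\Big(\rho,\frac mM\Big)=\varphi(M)\,G(\rho)+O\Big(M^\eps\big(1+\rho^{2-\alpha}M^{\omega-1}\big)W\Big),
$$
where $\varphi$ is Euler's function and $G(\rho)=\int_0^1w_{\rm reg}\,dx$. With $\rho=R/M$, these errors add up over $M$ to $O(R^{\omega+\eps})$.

We also have $\sum_{M\le X}\varphi(M)=3X^2/\pi^2+O(\min\{X^2,X^{1+\eps}\})$ for all $X>0$. By partial summation and (\ref{reg}), the sum $\sum\varphi(M)G(R/M)$ differs from $\frac6{\pi^2}\int_0^\infty MG(R/M)\,dM$ by
$$
\lesssim\int_0^\infty\min\{M,M^\eps\}\,\big[1+(R/M)^{2-\alpha}\big]\,W(R/M)\,dM\lesssim R^{\omega+\eps}.
$$
Thus, with all functions evaluated at $(R/M,m/M)$,
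\be
{\sum}'w_{\rm reg}=\frac6{\pi^2}\iint_{0<m<M}w_{\rm reg}\,dm\,dM+O(R^{\omega+\eps}).
\label{regsum}
\ee

\subsubsection{The singular part}

In the variables $m,M$ the singular part is
$$
Y(m,M)=\big(1-e^{-z/m}\big)\,\Phi_0(R/M),\qquad z=\kappa R^{-\alpha}M^{\alpha+1}.
$$
This formula makes sense for all $m,M>0$, and (\ref{apr}) gives
\be
Y+|M\partial_MY|+|m\partial_mY|\lesssim R^{2-\alpha}M^{\alpha-1}m^{-1}\,W(R/M).
\label{Y}
\ee
This time we fix $m$ and sum over $M$. By (\ref{Y}), the variation of $Y$ on $M\ge m\ge1$ is $\lesssim R^{\omega+\eps}m^{-1}W(R/m)$. M\"obius inversion therefore yields
$$
\sum_{M\ge m,\ (M,m)=1}Y=\frac{\varphi(m)}m\int_m^\infty Y\,dM+O\big(R^{\omega+\eps}m^{\eps-1}W(R/m)\big).
$$
These errors again add up to $O(R^{\omega+\eps})$.

Introduce
\be
\Delta(X)=\sum_{m\le X}\frac{\varphi(m)}m-\frac{6X}{\pi^2},\qquad|\Delta(X)|\lesssim\min\{X,X^\eps\}.
\label{Delta}
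\ee
The bound follows from $\varphi(m)/m=\sum_{d|m}\mu(d)/d$. Up to $O(R^{\omega+\eps})$, the difference ${\sum}'Y-\frac6{\pi^2}\iint_{0<m<M}Y$ is equal to
\be
\int_0^\infty d\Delta(m)\int_m^\infty Y\,dM=\int_0^\infty\Delta(m)\Big[Y(m,m)-\int_m^\infty\partial_mY\,dM\Big]dm .
\label{parts}
\ee
There are no boundary terms, because $m\int_0^\infty Y\,dM\to0$ as $m\to0$ by (\ref{Y}) and dominated convergence. Also by (\ref{Y}),
$$
Y(m,m)+\int_0^m|\partial_mY|\,dM\lesssim R^{2-\alpha}m^{-2}\min\{m,R\}^\alpha ,
$$
and the integral of the right--hand side against $|\Delta(m)|\,dm$ is $O(R^{\omega+\eps})$. So we may replace the bracket in (\ref{parts}) by $-\int_0^\infty\partial_mY\,dM$. Exchanging the integrations, we arrive at
\be
{\sum}'w_{\rm sing}=\frac6{\pi^2}\iint_{0<m<M}w_{\rm sing}\,dm\,dM+\int_0^\infty K(z)\,\Phi_0\Big(\frac RM\Big)dM+O(R^{\omega+\eps}),
\label{singsum}
\ee
where
\be
K(z)=\int_0^\infty\Delta(m)\,\frac z{m^2}\,e^{-z/m}\,dm .
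\ee

\subsubsection{The integral}

By scaling, $\frac{12}{\pi^2}\iint w\,dm\,dM$ is a constant times $R^2$. To find the constant put $R=1$, and consider the Euclidean map $T(m,M)=(M\bmod m,\,m)$ of the cone $0<m<M$. Its inverse branches $(m,M)\mapsto(M,aM+m)$, $a\ge1$, preserve area, and their images tile the cone up to a null set. Changing variables in each term of $\Phi$ gives
$$
\iint(1-e^{-H})\,\Phi=\sum_{n\ge1}\iint\big(1-e^{-H\circ T^n}\big)\,e^{-\sum_{i<n}H\circ T^i}=\iint\big(e^{-H}-e^{-\Lambda}\big),
$$
where $\Lambda=\sum_{i\ge0}H\circ T^i=M^\alpha F(m/M)$. Consequently
\be
\frac{12}{\pi^2}\iint w\,dm\,dM=\frac{12R^2}{\pi^2}\int_0^1dx\int_0^\infty M\,e^{-M^\alpha F(x)}dM=C_0R^2 .
\label{C0}
\ee
The constant $C_0$ is finite because $F\ge\sigma$. It is positive because $F$ is finite almost everywhere. Indeed, $H(x_i,1)\lesssim1/x_i$ and $x_ix_{i+1}\le1/2$. Moreover, for almost every $x$ one has $1/x_i\le i^2$ for large $i$, by the Borel--Cantelli lemma and the invariance of the Gauss measure.

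\subsection{The renormalization equation and its solution}

Combining (\ref{lat}), (\ref{regsum}), (\ref{singsum}) and (\ref{C0}), we obtain a closed equation:
\be
\Phi_0(R)=C_0R^2+({\cal K}\Phi_0)(R)+{\cal E}(R),\qquad|{\cal E}(R)|\lesssim R^{\omega+\eps}\quad(R\ge1),
\label{ren}
\ee
\be
({\cal K}\psi)(R)=-2\int_0^\infty K\big(\kappa R^{-\alpha}M^{\alpha+1}\big)\,\psi\Big(\frac RM\Big)\,dM .
\ee

The operator ${\cal K}$ takes powers to powers. For $0<s<1$, the bound (\ref{Delta}) makes the following integrals absolutely convergent:
\be
\int_0^\infty K(z)\,z^{-1-s}dz=\Gamma(1-s)\int_0^\infty\Delta(m)\,m^{-1-s}dm=\Gamma(1-s)\,\frac{\zeta(s)}{s\,\zeta(1+s)} .
\label{mel}
\ee
To check the last equality, start from $s>1$, where
$$
\frac{\zeta(s)}{\zeta(1+s)}=\sum_{m\ge1}\frac{\varphi(m)}{m^{1+s}}=s\int_1^\infty\Delta(m)\,m^{-1-s}dm+\frac6{\pi^2}\,\frac s{s-1}.
$$
The equality of the outer expressions continues analytically to $0<s<1$. There the last term equals $s\int_0^1\Delta(m)\,m^{-1-s}dm$.

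Now take $0<\gamma\le1$ and use $z$ as the variable of integration in ${\cal K}$, so that $M=(zR^\alpha/\kappa)^\nu$. Since $\alpha\nu=1-\nu$, formula (\ref{mel}) with $s=\nu\gamma$ gives
\be
{\cal K}\,R^{1+\gamma}=\chi(\nu\gamma)\,R^{1+\nu\gamma}.
\label{pow}
\ee
The same computation with $|K|$ in place of $K$ shows that
\be
|\psi|\lesssim R^{1+\gamma}\ \mbox{ for all }R>0\quad\Longrightarrow\quad|{\cal K}\psi|\lesssim R^{1+\nu\gamma}\ \mbox{ for all }R>0.
\label{bd}
\ee

Take $\eps$ so small that $\omega+\eps<1+\nu$, and let (\ref{ren}) define ${\cal E}$ for all $R>0$. By (\ref{apr}) and (\ref{bd}), $|{\cal E}|\lesssim R^{1+\nu}$ for $R\le1$. Hence $|{\cal E}|\lesssim R^{\omega+\eps}$ for all $R>0$. Choose $N$ with $1+\nu^{N+1}\le\omega+\eps$, and iterate (\ref{ren}) using (\ref{pow}):
$$
\Phi_0=\sum_{k=0}^NC_kR^{1+\nu^k}+\sum_{k=0}^N{\cal K}^k{\cal E}+{\cal K}^{N+1}\Phi_0 .
$$
By (\ref{bd}), the last two terms are $O(R^{\omega+\eps})$ for $R\ge1$.

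Since $\zeta(s)<0$ on $(0,1)$, the function $\chi$ is positive there. Since $\zeta(0)=-1/2$, we have $\chi(s)=\nu\,(1+O(s))$ as $s\to0$. So $C_k>0$ and $C_k/\nu^k$ converges to a positive limit. In particular, the terms with $k>N$ add up to $O(R^{\omega+\eps})$. Finally, (\ref{ThPhi}) and (\ref{apr}) give $\Theta=\Phi_0+O(R^\omega)$. This completes the proof of Theorem 1.

\subsection{The mean height of the barriers}

The second observable of \cite{nv} is the barrier between the initial and the final positions, $X_0$ and $X_t$. We take $X_0$ uniform on $(0,1)$.

\noindent{\bf Theorem 2.} {\it For $\sigma>2$ and $0<t\le1$,
\be
\langle\ln q(X_0,X_t)\rangle=\frac1\alpha\ln\frac1t+O(1),\qquad\mbox{that is,}\qquad L\,\langle U-1\rangle=\frac{\ln t}{b-c}+O(1).
\label{mean}
\ee}

To prove this, let $I_1\supset I_2\supset\dots$ be the Farey intervals containing $x$, and put $\lambda_{I_0}=0$. Summation by parts in the eigenfunction expansion gives, as in \cite{bgpw},
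$$
(e^{-tA}u)(x)=\sum_{g\ge1}\big(e^{-t\lambda_{I_{g-1}}}-e^{-t\lambda_{I_g}}\big)\langle u\rangle_{I_g}.
$$
So, given $X_0=x$, the point $X_t$ is uniform in a random interval $I^*\ni x$. This interval is strictly smaller than $I_g$ with probability $e^{-t\lambda_{I_g}}$.

For $Q\ge1$ let $J_Q$ be the first $I_g$ with $q_{I_g}>Q$, and let $\ell_Q(x)$ be its length. These intervals are the gaps between the fractions with denominators at most $Q$. Thus $q(X_0,X_t)>Q$ exactly when $X_t\in J_Q$. A gap with the smaller denominator $m$ has length between $Q^{-2}$ and $2/(mQ)$, and there are at most $2m$ such gaps. Hence
\be
\int_0^1\ell_Q^{1/2}\,dx\lesssim\sum_{m\le Q}m\,(mQ)^{-3/2}\lesssim Q^{-1}.
\label{gap}
\ee

Let $\lambda_Q(x)$ be the eigenvalue of the parent of $J_Q$, or zero if $J_Q$ is the root. Grouping the ancestors according to the dyadic size of their denominators gives $\lambda_Q\lesssim\sum_{1\le2^j\le Q}2^{j\sigma}\ell_{2^j}$. By (\ref{gap}),
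$$
{\rm Prob}\{q\le Q\}\le\int_0^1\big(1-e^{-t\lambda_Q}\big)dx\le\int_0^1(t\lambda_Q)^{1/2}dx\lesssim(Q/R)^{\alpha/2}.
$$

For $Q\ge R$ put $Q'=\sqrt{QR}$. By (\ref{low}), $I^*$ is strictly smaller than $J_{Q'}$ with probability at most $e^{-4tQ'^\alpha}$. Otherwise $X_t$ falls in $J_Q$ with probability at most $\min\{1,Q'^2\ell_Q\}\le Q'\ell_Q^{1/2}$. Therefore
$$
{\rm Prob}\{q>Q\}\lesssim e^{-4(Q/R)^{\alpha/2}}+(R/Q)^{1/2}.
$$
Both tails of $\ln(q/R)$ thus decay exponentially, uniformly in $t$. This proves (\ref{mean}).

\section{Discussion}
\label{s:3}

\subsection{Comparison with the standard RSB model}

Consider the model with the barriers $q\le Q$. It has $n_Q=\sum_{q\le Q}\varphi(q)\sim3Q^2/\pi^2$ states. Measure time in the units of its lowest barriers, $\tau=tQ^\alpha$. By (\ref{low}), the omitted eigenvalues contribute at most $\sum_{q>Q}q\,e^{-4tq^\alpha}\lesssim Q^2e^{-\tau}$ to $\Theta$ when $\tau\ge1$. Theorem 1 then gives, for $1\le\tau\le Q^\alpha$,
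\be
n_QP_0=\sum_{k\ge0}C_k\big(Q\tau^{-1/\alpha}\big)^{1+\nu^k}+O\Big(\big(Q\tau^{-1/\alpha}\big)^{\omega+\eps}+Q^2e^{-\tau}\Big).
\ee
As $Q\to\infty$ at fixed $\tau\ge1$, this becomes
\be
P_0=\frac{\pi^2}3\,C_0\,\tau^{-c/(b-c)}+O(e^{-\tau})+o(1).
\label{OS}
\ee
The terms with $k\ge1$ are the finite--size corrections, the first being of relative order $Q^{\nu-1}$. For the model cut at generation $L$, all omitted intervals have $q_I>L$. Its trace $\Theta_L$ therefore obeys (\ref{main}) with the additional error $O(L^2e^{-tL^\alpha})$, provided $tL^\alpha\ge1$.

On the regular tree with the same $b$, generation $g$ carries $2^{g-1}$ equal eigenvalues of order $(e^b/2)^g$. The Ogielski--Stein exponent is then $\ln2/(b-\ln2)$, and the mean barrier grows as $\ln t/(b-\ln2)$. By (\ref{c}), these coincide with (\ref{OS}) and (\ref{mean}). In this sense the equivalence proposed in \cite{nv} is exact, provided $c$ is $\ln2$ and not the fitted value.

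The equivalence stops at the exponents. On the regular tree the amplitude oscillates in $\ln\tau$ forever \cite{bcw}, while in (\ref{OS}) it is constant. The difference is clearest in the spectral zeta function $Z(s)=\sum_I\lambda_I^{-s}$. For the regular tree its leading poles lie on a vertical line. For the modular tree, the Mellin transform of (\ref{main}) continues $Z$ to ${\rm Re}\,s>\omega/\alpha$. Its only poles there are the real points $s_k=(1+\nu^k)/\alpha$ in that half--plane, with residues $C_k/\Gamma(s_k)$. For $\sigma\ge3$ infinitely many of them accumulate at $1/\alpha$, so $Z$ has no meromorphic continuation to a neighborhood of that point.

\subsection{High temperatures}

The threshold $\sigma=2$ corresponds to $b=\ln2$, as on the regular tree. At the threshold $h=2+m/M$, so $2g+1\le\lambda_I\le3g+1$ in generation $g$. The trace is then infinite for $t\le\frac13\ln2$ and finite for $t>\frac12\ln2$.

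The range $0<\sigma<2$ includes the case $\beta=4$, $L=10$ plotted in \cite{nv}. Let $\mu_0$ be the Minkowski measure, which gives the weight $2^{1-g}$ to each interval of generation $g$. Then
$$
2^{-L}\Theta_L=2^{-L}+\sum_{g=1}^L2^{g-1-L}\int e^{-t\lambda_{I_g(x)}}d\mu_0(x).
$$
The eigenvalues $\lambda_{I_g(x)}$ increase to the escape rate $\lambda(x)=\int_0^1q(x,x')^\sigma dx'$. This rate is finite $\mu_0$--almost everywhere, since $h\lesssim M^\alpha$ with $\alpha<0$ and the denominators grow exponentially along a typical path. Hence, as $L\to\infty$ at fixed $\sigma$,
\be
P_0(t)\to\int_0^1e^{-t\lambda(x)}\,d\mu_0(x)\le e^{-2^\sigma t}.
\ee
The power law is therefore absent in this phase.

\subsection{Speculations about the remainder}

We have not identified the remainder in (\ref{main}), and for $2<\sigma<3$ it hides all but finitely many terms of the cascade. We expect ordinary corrections in integer powers of $t$ to enter at that order. For $\sigma\ge3$ the cascade ends at $R^1$, the square root of the leading term. This is the order at which the continuous spectrum and the cusp forms of the modular surface appear in other counting problems. It is tempting to think that oscillations in $\ln t$ return there, with frequencies set by the modular surface. This is only a conjecture, and the method above does not reach it.

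\end{document}
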